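\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}

\begin{document}

\title{Broken Lefschetz fibrations of genus one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baykur and Hayano proved that simplified broken Lefschetz fibrations of genus $g\geq 3$ are classified up to isomorphism by their Hurwitz cycle systems. We settle the two remaining genera. In genus two, a complete invariant is obtained by decorating the cycle system with a homology class of prescribed parity, and every cycle system belongs to infinitely many nonisomorphic fibrations. In genus one, we solve the Hurwitz equivalence problem and list all the fibrations up to isomorphism, in terms of triangulated polygons. As an application, we count the genus-one fibrations on the connected sums $m\CP\,\sharp\,\ell\CPb$.
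\end{abstract}

\maketitle

\section{Introduction}

Every closed oriented smooth $4$-manifold $X$ admits a \emph{simplified broken Lefschetz fibration} $f\colon X\to S^2$ \cite{B,W}. Such a map consists of a genus-$g$ Lefschetz fibration over one disk, a trivial genus-$(g-1)$ bundle over another, and a cobordism between them which contains one circle of indefinite folds. In this article a BLF is always simplified and relatively minimal, and its circle of folds is nonempty. Two BLFs are \emph{isomorphic} if they differ by orientation-preserving diffeomorphisms of the total spaces and of the bases.

The vanishing cycles of a BLF form a \emph{Hurwitz cycle system} $W=(c;c_1,\ldots,c_n)$. This is a tuple of essential curves on $\Sigma_g$, with $c$ nonseparating, such that $\mu=t_{c_n}\cdots t_{c_1}$ preserves $c$ and induces the trivial mapping class on the closed surface obtained by surgery along $c$. \emph{Hurwitz equivalence} is generated by the elementary transformations $(c_i,c_{i+1})\to(c_{i+1},t_{c_{i+1}}(c_i))$ and by the simultaneous action of $\Map(\Sigma_g)$ on all the curves. The main theorem of Baykur and Hayano \cite[Theorem 1.1]{BH} states that, for $g\geq3$, isomorphism classes of BLFs correspond bijectively to Hurwitz equivalence classes of such systems.

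In lower genera the pieces of a BLF can be glued in several ways, as noted in \cite{BK}, and the bijection is known to fail for $g=1$ \cite{BK,H1}. Our purpose is to determine which gluings give isomorphic fibrations, and so to complete the classification in all genera. For $g=1$ we also determine the Hurwitz equivalence classes themselves.

We begin with $g=2$. Let $c^\perp\subset H_1(\Sigma_2;\Z)$ consist of the classes having zero intersection number with $c$, and put $H_c=c^\perp/\langle c\rangle\cong\Z^2$. For a curve $\gamma$ meeting $c$ once, let $w(W)\in H_c\otimes\Z/2$ be the class of $\mu(\gamma)+\gamma$. It does not depend on $\gamma$, since $\mu$ acts trivially on $H_c$. A \emph{decorated system} is a pair $(W;e)$ with $e\in H_c$ and $e\equiv w(W)\pmod 2$. Elementary transformations leave $e$ unchanged, and $h\in\Map(\Sigma_2)$ sends it to $h_*e\in H_{h(c)}$.

\begin{theorem}\label{T:two}
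There is a bijection
\[
\left\{\begin{array}{c}\text{Genus-$2$ BLFs}\\ \text{up to isomorphism}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{Decorated systems $(W;e)$}\\ \text{up to Hurwitz equivalence}\end{array}\right\}.
\]
Every genus-$2$ Hurwitz cycle system is realized by infinitely many pairwise nonisomorphic BLFs.
\end{theorem}

\noindent Such an infinite family can live on a single $4$-manifold; see Proposition~\ref{P:same}.

For $g=1$, fix curves $c,b\subset T^2$ meeting once, and put $A=t_c$, $B=t_b$ and $B_k=A^kBA^{-k}$. We record a system with first entry $c$ by the word $t_{c_n}\cdots t_{c_1}$. Its product is $\pm A^{n-6m}$ for a unique integer $m$, which we call the \emph{weight}. Let $\tau$ be a triangulation by diagonals of a regular $p$-gon, $p\geq2$, where a $2$-gon is a single edge with no triangles. If $q_i$ is the number of triangles at the $i$-th vertex, we put
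\[
T_\tau=B_{k_1}\cdots B_{k_p},\qquad k_1=0,\quad k_{i+1}=k_i+q_i+2 .
\]

\begin{theorem}\label{T:hurwitz}
Every genus-$1$ Hurwitz cycle system is equivalent to exactly one of the following:
\begin{enumerate}
\item[(I)] $A^n$, where $n\geq0$. The weight is $0$.
\item[(II)] $A^{n-m-1}T_{\tau_m}$, where $m\geq1$, $n\geq m+2$, and $\tau_m$ is one arbitrarily fixed triangulation of the $(m+1)$-gon. The weight is $m$.
\item[(III)] $(T_\tau)^d$, where $d\geq1$ and $\tau$ is a triangulation of a $p$-gon, $p\geq2$, taken up to rotation. Here $n=pd$ and the weight is $(p-1)d$.
\end{enumerate}
\end{theorem}

This classifies the factorizations of the elements $\pm A^k\in SL_2(\Z)$ into positive Dehn twists, up to Hurwitz moves and conjugation by $A$. Uniqueness for $k\geq0$ is due to Moishezon \cite{Mo} and Baykur--Kamada \cite{BK}. For $k<0$, Degtyarev \cite{D} constructed exponentially many inequivalent factorizations from planar trees. These are the words (III) with $d=1$, and our way of distinguishing the words (III) is his. Degtyarev and Salepci \cite{DS} treated factorizations of length two. Orevkov \cite{O} proved that any $3$-braid has finitely many Hurwitz classes of quasipositive factorizations, and gave an algorithm that finds representatives. What is new in Theorem~\ref{T:hurwitz} is that the list is complete, and in particular that a single class (II) accounts for all the remaining factorizations with given $n$ and $m\geq1$. Our starting point is a normal form due to Hayano \cite{H1}.

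\begin{theorem}\label{T:one}
Up to isomorphism, the genus-$1$ BLFs with a given Hurwitz cycle system are as follows.
\begin{enumerate}
\item For type {\rm(II)}, and for type {\rm(III)} with $p\geq3$, there is exactly one.
\item For type {\rm(III)} with $p=2$, there are exactly two. One total space is spin and the other is not.
\item For type {\rm(I)}, the total space has fundamental group $\Z/k\Z$ for some $k\geq0$. For each $k$ there is exactly one fibration, unless $n=0$ and $k$ is even. In that case there are exactly two, of which one is spin and the other is not.
\end{enumerate}
\end{theorem}

The total spaces of genus-$1$ BLFs were classified up to blow-ups by Baykur and Kamada \cite{BK}, and up to diffeomorphism by Hayano \cite{H2}. The role of the parity of $k$ is familiar from the manifolds of Pao \cite{P}, which occur for $n=0$. With Theorem~\ref{T:one} we can count the fibrations on a given manifold. Let $t(p)$ be the number of triangulations of a $p$-gon up to rotation, and put $t(p)=0$ if $p\notin\Z$.

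\begin{corollary}\label{C:count}
A closed oriented $4$-manifold admits only finitely many genus-$1$ BLFs up to isomorphism. For $m,\ell\geq1$, the number on $m(S^2\times S^2)$ is one, and the number on $m\CP\,\sharp\,\ell\CPb$ is
\[
t(m+1)\ \text{ if }\ell=1,\qquad\qquad 1+t(m/\ell+1)\ \text{ if }\ell\geq2 .
\]
\end{corollary}

\section{Preliminaries}

\subsection{Broken Lefschetz fibrations}\label{S:prelim}

A BLF $f\colon X\to S^2$ has finitely many Lefschetz singularities, which lie in distinct fibers of genus $g$, and a circle $Z$ of indefinite folds, which is embedded by $f$. All fibers are connected. Choose an annulus $S^1\times[-1,1]$ around $f(Z)=S^1\times\{0\}$ which misses the Lefschetz critical values. We obtain a decomposition
\[
X=X_h\cup_YR\cup_{Y^-}X_l
\]
into the higher side, the round cobordism, and the lower side $X_l\cong D^2\times\Sigma_{g-1}$. Here $Y$ and $Y^-$ are the surface bundles over $S^1\times\{1\}$ and $S^1\times\{-1\}$. We orient $S^1$ as the boundary of the base of $X_h$.

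Write $f|_R=(t,u)$. Then $t\colon R\to S^1$ is a fiber bundle, and on each fiber $u$ is a Morse function with one critical point. By the parametrized Morse lemma (see \cite[Lemma 3.4]{BH}), a neighborhood of $Z$ is identified with a neighborhood of the zero section in a sum $V^-\oplus V^+$ of Euclidean bundles over $S^1$, of ranks $1$ and $2$, so that $u(x,y)=|y|^2-|x|^2$. Choose a vector field $\xi$, tangent to the fibers of $t$, which equals $(-x,y)$ near $Z$ and satisfies $du(\xi)>0$ off $Z$. The trajectories leaving $Z$ end in a bundle of circles $C\subset Y$. Those converging to $Z$ start on a $2$-strand braid $\beta\subset Y^-$. The flow identifies $Y\setminus C$ with $Y^-\setminus\beta$.

A \emph{marking} is an orientation-preserving identification of the fiber of $Y$ over a base point with $\Sigma_g$. A map is \emph{marked} if it restricts to the identity of $\Sigma_g$ on these reference fibers. The curve $c$ is the fiber of $C$ over the base point, and a system of arcs from the base point to the critical values gives $c_1,\ldots,c_n$.

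The annulus, the base point and $\xi$ range over a connected set of choices. Along a path of such choices the marking and the arcs can be carried along without changing $W$. Changes of the marking produce exactly the simultaneous actions, and changes of the arcs produce exactly the sequences of elementary transformations and their inverses; see \cite[Section 3]{BH}.

We use the following standard facts. Isomorphisms of bundles over $S^1$ are understood to preserve orientation and to cover the identity.
\begin{enumerate}
\item[(F1)] Two marked Lefschetz fibrations over the disk with the same vanishing cycles $c_1,\ldots,c_n$ are related by a marked isomorphism, covering a diffeomorphism which is the identity on the boundary circle \cite{Kas,Ma}, \cite[Section 8.2]{GS}. Over the disk no restriction on the genus is needed.
\item[(F2)] The marked automorphisms of a $\Sigma_g$-bundle over $S^1$, up to marked fiberwise isotopy, form the group $\pi_1\Diff_0(\Sigma_g)$. This group is trivial for $g\geq2$. It is $H_1(T^2)$, represented by loops of translations, for $g=1$, and $\Z/2$, generated by a loop of rotations, for $g=0$ \cite{EE,Sm}. An automorphism of $S^1\times\Sigma_g$ extends fiberwise over $D^2\times\Sigma_g$ if and only if the corresponding loop is null-homotopic.
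\item[(F3)] Isomorphisms of adjacent pieces which are fiberwise isotopic on the common boundary can be patched together, after being modified in collars.
\end{enumerate}

\subsection{Round cobordisms}

The next two lemmas are versions, valid for all $g\geq1$, of steps in the proof of the theorem of Baykur and Hayano.

\begin{lemma}\label{L:round}
Let $R,R'$ be round cobordisms. Any bundle isomorphism $\psi\colon(Y,C)\to(Y',C')$ is fiberwise isotopic, through isomorphisms of pairs, to one which extends to an isomorphism $R\to R'$ over the annulus. The extension takes $\beta$ to $\beta'$ and commutes with the flow identifications.
\end{lemma}

\begin{proof}
Near $Z$ and off $\{y=0\}$, the pair $(y/|y|,|y|x)$ is constant on trajectories. It gives a fiberwise parametrization $\chi$ of a neighborhood of $C$ by a neighborhood of the zero section in $S(V^+)\times_{S^1}V^-$. We use the equivalence $\Diff(S^1)\simeq O(2)$ and the uniqueness of tubular neighborhoods to isotope $\psi$ so that $\psi\chi=\chi'\lambda$ near the zero section, for bundle isometries $\lambda\colon V^\pm\to V'^{\pm}$.

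Define the extension to be $\lambda$ near $Z$. Every other point lies on a trajectory which ends on $Y$ or converges to $Z$. Send it to the point with the same value of $u$ on the trajectory that corresponds under $\psi$ or $\lambda$. The equation $\psi\chi=\chi'\lambda$ says that these prescriptions agree on their overlaps, so they define a diffeomorphism with the stated properties.
\end{proof}

\begin{lemma}\label{L:pair}
The pair $(Y,C)$ is determined by $c$ and $\mu$ up to marked isomorphism. Every Hurwitz cycle system is realized by a BLF.
\end{lemma}

\begin{proof}
The pair is the mapping torus of a diffeomorphism of $(\Sigma_g,c)$ representing $\mu$. So it suffices to show that a diffeomorphism of $(\Sigma_g,c)$ which is isotopic to the identity is so through diffeomorphisms of the pair. Such a map preserves the orientation of $c$, and we may assume that it fixes an annulus around $c$ pointwise. On the complement it is a power of $t_{\delta_1}t_{\delta_2}^{-1}$, where $\delta_1,\delta_2$ are the boundary curves; see \cite[Theorem 3.18]{FM}. (For $g=1$ the complement is an annulus, and the map is trivial there because $t_c$ has infinite order.) Rotating the annulus around $c$ undoes this power.

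Given $W$, build $X_h$ from $c_1,\ldots,c_n$, and attach a fiberwise $2$-handle along the mapping torus $C$ of $c$. The new boundary has trivial monodromy, so it can be filled by $D^2\times\Sigma_{g-1}$ \cite{B}.
\end{proof}

\subsection{Translations of torus bundles}

Let $Y$ be a marked torus bundle over $S^1$, trivialized over a short arc $J$ next to the base point. For $v\in H_1(T^2)$, let $\rho_v$ be the automorphism which runs through the loop of translations $v$ over $J$ and is the identity elsewhere. The following observation goes back to Moishezon \cite{Mo}.

\begin{lemma}\label{L:moishezon}
Suppose that $Y$ is a boundary component of a genus-$1$ Lefschetz fibration, and that $v$ is the vanishing cycle of an arc from the base point to a critical value. Then $\rho_v$ extends to an automorphism of the fibration which is supported over a neighborhood of the union of $J$ and this arc.
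\end{lemma}

\begin{proof}
Let $\Delta$ be a small disk around the critical value. Apply the loop $v$ across a strip which follows the arc from $J$ to $\partial\Delta$. This extends $\rho_v$ outside $\Delta$, and gives $\rho_v$ on the bundle over $\partial\Delta$, whose monodromy is $t_v$. On that bundle $\rho_\gamma$ is fiberwise isotopic to $\rho_{t_v(\gamma)}$ for every $\gamma$, as one sees by sliding the support once around the circle. Choose $\gamma$ with $t_v(\gamma)-\gamma=v$. Then $\rho_v$ is fiberwise isotopic to the identity over $\partial\Delta$, and so extends over $\Delta$.
\end{proof}

\section{Monodromy representations in genus two}

Let $f$ be a marked genus-$2$ BLF. The flow identifies the first homology of the lower reference fiber, and therefore $H_1(X_l)$, with $H_c$.

\begin{definition}
Orient $\beta$ by its projection to $S^1$, and put $e(f)=[\beta]\in H_1(X_l)=H_c$.
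\end{definition}

\begin{lemma}\label{L:parity}
We have $e(f)\equiv w(W)\pmod2$. Regluing $X_l$ by $\rho_v$ leaves $W$ unchanged and adds $2v$ to $e(f)$.
\end{lemma}

\begin{proof}
Trivialize $X_l$. Then $\beta$ is a motion of two points in $T^2$, and $e(f)$ is the class of the cycle which they trace. Extend the motion to an isotopy $\varphi_s$ of $T^2$. The map $\varphi_1$ is a monodromy of the pair $(Y^-,\beta)$, so it is isotopic relative to the two points to the map induced by $\mu$. A curve $\gamma$ meeting $c$ once becomes an arc $\sigma$ joining the two points, and $w(W)$ is represented by the mod $2$ cycle $\varphi_1(\sigma)+\sigma$. The track of $\sigma$ under $\varphi_s$ is a mod $2$ homology from this cycle to the one traced by $\beta$. Lastly, $\rho_v$ adds $v$ to each of the two strands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
The class $e(f)$ is constant along a path of choices as in Section~\ref{S:prelim}. It does not involve the arcs, and it transforms by $h_*$ when the marking is changed by $h$. Hence the Hurwitz class of $(W;e(f))$ is an isomorphism invariant of $f$. Every decorated system occurs, by Lemmas~\ref{L:pair} and~\ref{L:parity}.

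Suppose that $f$ and $f'$ have equivalent decorated systems. After changing the marking and the arcs of $f'$, the systems are equal. By (F1) there is a marked isomorphism $\Phi_h\colon X_h\to X_h'$, and by Lemma~\ref{L:pair} there is a marked isomorphism $\psi\colon(Y,C)\to(Y',C')$. Since $g=2$, (F2) shows that $\Phi_h|_Y$ is fiberwise isotopic to $\psi$. By Lemma~\ref{L:round} and (F3), we may assume that $\Phi_h$ extends over $R$. The resulting isomorphism $\psi^-\colon Y^-\to Y'^-$ takes $\beta$ to $\beta'$ and induces the identity of $H_c$ on the homology of the lower reference fibers.

Trivialize $X_l$ and $X_l'$ so that $\psi^-$ is the identity on these fibers. Then $\psi^-$ is fiberwise isotopic to some $\rho_v$, and so $e(f')=e(f)+2v$. As $e(f')=e(f)$ and $H_c$ is torsion free, $v=0$. Thus $\psi^-$ extends over $X_l$, and $f$ is isomorphic to $f'$.

For the last assertion, note that the divisibility of $e$ in $H_c$ is invariant under Hurwitz equivalence. Every coset of $2H_c$ contains nonzero elements of arbitrarily large divisibility.
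\end{proof}

\begin{proposition}\label{P:same}
There is a closed oriented $4$-manifold which admits infinitely many pairwise nonisomorphic genus-$2$ BLFs, all with the same Hurwitz cycle system.
\end{proposition}

\begin{proof}
Let $a,b\subset\Sigma_2\setminus c$ meet once, and let $W=(c;a,b,\ldots,a,b)$ with six pairs $a,b$. By the chain relation, $\mu$ is the twist about the boundary of a neighborhood of $a\cup b$. This curve bounds a disk after surgery along $c$, so $W$ is a Hurwitz cycle system.

Let $f\colon X\to S^2$ realize $W$. The thimbles of $c_1=a$ and $c_2=b$ end in $Y\setminus C$, in two fibers close to the reference fiber, so they can be continued along the flow to $Y^-$. Their neighborhoods are $2$-handles attached to $X_l$ along $a$ and $b$, with framing $-1$ relative to the fibers. The union $N\subset X$ of $X_l$, a collar and these handles is therefore a genus-$1$ Lefschetz fibration over a disk, in which $X_l$ is a neighborhood of a regular fiber.

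The classes $a,b$ generate $H_1(T^2)$. By Lemma~\ref{L:moishezon}, each $\rho_v$ extends over $N\setminus\operatorname{int}X_l$ as the identity on $\partial N$. So regluing $X_l$ does not change the diffeomorphism type of $X$, while it realizes all the decorations of $W$.
\end{proof}

\section{Hurwitz cycle systems on the torus}

\subsection{Words}

An essential curve on $T^2$ is determined by the image of its Dehn twist in $\Gamma=PSL_2(\Z)$, so we work in $\Gamma$. We have
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad S:=ABA=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and $\Gamma=\langle S,A\mid S^2,(AS)^3\rangle$. In particular
\[
SAS=B=A^{-1}SA^{-1},\qquad B_k=A^{k-1}SA^{-k-1}.
\]
A \emph{word} is a finite sequence of conjugates of $A$, called its letters, and juxtaposition of words means concatenation. We write $U\sim V$ if $U$ and $V$ are related by moves $(x,y)\leftrightarrow(xyx^{-1},x)$ on adjacent letters. The \emph{shift} $U[l]$ is obtained by conjugating each letter by $A^l$, so that $B_k[l]=B_{k+l}$.

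A word is \emph{closed} if its product is a power of $A$. Since $\Gamma$ has abelianization $\Z/6$, a closed word of length $n$ has product $A^{n-6m}$ for some $m\in\Z$. The stabilizer of $c$ in $\Gamma$ is $\langle A\rangle$. Hence Hurwitz classes of genus-$1$ systems are the same as closed words up to $\sim$ and shifts. The subgroup $G(U)$ generated by the letters is invariant under $\sim$.

By moving one word through another we obtain the following rules. In them $U$ is closed with product $A^{-j}$, and $V$ is arbitrary.
\begin{enumerate}
\item[(R1)] $VU\sim UV[j]$. In particular, $V[1]A\sim AV$.
\item[(R2)] If $U=xU'$ for a letter $x$, then $U\sim U'x[j]$.
\item[(R3)] $AU\sim UA\sim AU[l]$ for all $l\in\Z$.
\item[(R4)] If a word $E$ has product $A^\alpha SA^{-\beta}$, then $EA\sim B_\alpha E$ and $AE\sim EB_\beta$.
\end{enumerate}
Rule (R3) follows from (R1). Rule (R4) holds because $SAS^{-1}=S^{-1}AS=B$. (In this section $\beta$ denotes an integer.)

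Call a word \emph{normal} if each letter is $A$ or some $B_k$.

\begin{theorem}[Hayano {\cite[Theorem 3.11]{H1}}]\label{T:normal}
Every closed word is related by $\sim$ to a normal word.
\end{theorem}

\noindent The statement in \cite{H1} allows a simultaneous conjugation, and the resulting normal word is closed. If the product is nontrivial in $\Gamma$, the conjugating element is therefore a power of $A$, and shifts preserve normality. If the product is trivial, the word is related by $\sim$ to $(AB)^{3m}$ \cite{Mo,BK}. See also \cite[Section 3]{BCK} for the formulation in terms of cycle systems.

\subsection{Branches and polygon words}

\begin{definition}
\emph{Branches}, and their \emph{intervals}, are defined recursively. The letter $B_k$ is a branch with interval $[k-1,k+1]$. If $E$ and $F$ are branches with intervals $[\alpha,\beta]$ and $[\beta+1,\gamma]$, then $EF$ is a branch with interval $[\alpha-1,\gamma+1]$.
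\end{definition}

By induction, using $SAS=A^{-1}SA^{-1}$, a branch with $l$ letters and interval $[\alpha,\beta]$ has product $A^\alpha SA^{-\beta}$, and $\beta-\alpha=5l-3$. A branch is specified by $\alpha$ and a bracketing of $l$ symbols, such as $(\ast(\ast\ast))$. The branches that occur in its construction, including itself, are its \emph{sub-branches}.

Bracketings of $l$ symbols correspond in the usual way to triangulations of a polygon $v_0\cdots v_l$ with base $v_0v_l$: joining two branches amounts to attaching their bases to two sides of a new triangle. If $q_i$ counts the triangles at $v_i$, the same induction shows that the branch is $B_{k_1}\cdots B_{k_l}$ with
\begin{equation}\label{E:branch}
\alpha=k_1-1-q_0,\qquad k_{i+1}=k_i+q_i+2\ \ (0<i<l),\qquad \beta=k_l+1+q_l .
\end{equation}

Now let $\tau$ be a triangulated $p$-gon with vertices $v_i$, $i\in\Z/p$, in counterclockwise order. The numbers $q_i$ form its quiddity sequence in the sense of Conway and Coxeter \cite{CC}. They determine $\tau$, since one can successively cut off vertices with $q_i=1$. Choose integers $k_i$, $i\in\Z$, with $k_{i+1}=k_i+q_i+2$. Then $k_{i+p}=k_i+j$, where $j=5p-6$. We call $T=B_{k_1}\cdots B_{k_p}$ a \emph{polygon word} of $\tau$, and put $K(T)=\{k_i\mid i\in\Z\}$. The words $B_{k_{i+1}}\cdots B_{k_{i+p}}$ are the \emph{rotations} of $T$.

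\begin{lemma}\label{L:cut}
\begin{enumerate}
\item If $E$ and $F$ are branches with intervals $[\alpha,\beta]$ and $[\beta,\gamma]$, then $EF$ is a polygon word.
\item A polygon word $T$ has product $A^{-j}$, and it is related by $\sim$ to all its rotations. It consists of one letter followed by a branch.
\item If $k\notin K(T)$, then $T\sim EF$ for branches $E,F$ such that the interval of $E$ begins at $k$. Also $T\sim E'F'$ for branches $E',F'$ such that the interval of $F'$ ends at $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Glue the polygons of $E$ and $F$ along their bases. By \eqref{E:branch}, $EF$ is a polygon word of the result, which proves (1). Its product is $A^{\alpha-\gamma}=A^{-j}$.

Conversely, each edge $v_0v_l$ of $\tau$, whether a side or a diagonal, splits $T$ as $EF$ in this way. Taking $l=1$ and using (R2) gives (2). As the edge runs through the $q_0+1$ edges at $v_0$, formula \eqref{E:branch} shows that $\alpha$ runs through the integers strictly between $k_0$ and $k_1$. After a rotation we can thus achieve $\alpha=k$. Then $E[-j]F[-j]$ is also a rotation of $T$, and the interval of $F[-j]$ ends at $k$.
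\end{proof}

The action used in the next proof is the one on the half-edges of Degtyarev's pseudo-tree \cite{D}.

\begin{lemma}\label{L:group}
Let $T$ be a polygon word. If $A^l\in G(T)$, then $j$ divides $l$. Moreover, $B_k\in G(T)$ if and only if $k\in K(T)$. Each of $G(T)$ and $K(T)$ determines $T$ up to rotation.
\end{lemma}

\begin{proof}
Let $\Omega$ consist of $\Z/j$ and one extra point $k^*$ for each $k\in K(T)/j\Z$. Label the oriented edges leaving $v_i$ by $k_i+1,\ldots,k_{i+1}-1$, in order, from the side $v_iv_{i-1}$ to the side $v_iv_{i+1}$. This identifies the oriented edges of $\tau$ with the residues outside $K(T)$.

Let $A$ add $1$ on $\Z/j$ and fix the extra points. Let $S$ reverse oriented edges and exchange $k$ with $k^*$. In particular, $S$ exchanges $k_i-1$ with $k_i+1$. Apply $A$ and then $S$. This permutation has the $3$-cycles $(k_i-1,\,k_i^*,\,k_i)$. Any remaining point is an edge $v\to v'$ whose successor $v\to v''$ spans a triangle of $\tau$ with it, and it lies in the $3$-cycle $(v\to v',\ v''\to v,\ v'\to v'')$. We have therefore defined a right action of $\Gamma$ on $\Omega$.

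Each $B_{k_i}=A^{k_i-1}SA^{-k_i-1}$ fixes $0$, so $G(T)$ fixes $0$. This proves the first claim, and shows that $A\notin G(T)$. If $k\in K(T)$, then $B_k$ is a letter of a rotation of $T$, and so lies in $G(T)$. If $k\notin K(T)$, then Lemma~\ref{L:cut}(3) gives an element $A^kSA^{-\beta}\in G(T)$. It conjugates $A$ to $B_k$, so $B_k\notin G(T)$.

Thus $G(T)$ and $K(T)$ determine each other. They also determine $j$, as the least positive integer with $A^j\in G(T)$. The rotations of $T$ are then read off from $K(T)$ and $j$.
\end{proof}

\subsection{Reduction to polygon words}

\begin{lemma}\label{L:decompose}
A closed normal word with $r$ letters $A$ is related by $\sim$ to a word $A^{r'}T_1\cdots T_s$, where $r'\geq r$ and the $T_i$ are polygon words.
\end{lemma}

\begin{proof}
We induct on the number of letters other than $A$. By (R1) we may assume that the word is $A^rU$, where $U$ is closed and has no letter $A$. If $U$ is nonempty, write it as a concatenation $E_1\cdots E_t$ of branches with $t$ minimal. Let $[\alpha_i,\beta_i]$ be their intervals, and put $g_i=\alpha_{i+1}-\beta_i$. By minimality, no $g_i$ equals $1$. The product of $U$ is
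\[
A^{\alpha_1}SA^{g_1}S\cdots A^{g_{t-1}}SA^{-\beta_t},
\]
and as a M\"obius transformation it fixes $\infty$. Now $S(\infty)=0$, and for $|g|\geq2$ the map $SA^g\colon z\mapsto-1/(z+g)$ sends $(-1,1)$ into itself. Hence $t\geq2$, and some $g_i$ is $0$ or $-1$.

If $g_i=0$, then $E_iE_{i+1}$ is a polygon word. Suppose that $g_i=-1$. If $E_i$ is the join of two branches, then the interval of the second one ends at $\beta_i-1=\alpha_{i+1}$, so it forms a polygon word with $E_{i+1}$. Likewise, if $E_{i+1}$ is a join, then its first branch forms a polygon word with $E_i$. Otherwise $E_iE_{i+1}=B_kB_{k+1}$ for some $k$, and $B_kB_{k+1}\sim AB_k$ by (R4).

In the last case the induction hypothesis applies directly. In the other cases $U=PTQ\sim T\,P[j]\,Q$ for a polygon word $T$. We apply the induction hypothesis to the closed word $P[j]\,Q$, and move any new letters $A$ past $T$ by (R3).
\end{proof}

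\begin{lemma}\label{L:merge}
If $T,T'$ are polygon words with $K(T)\neq K(T')$, then $TT'$ is related by $\sim$ to a normal word containing the letter $A$.
\end{lemma}

\begin{proof}
Suppose that $k\in K(T)\setminus K(T')$. Rotate $T$ so that it ends with $B_k$. By Lemma~\ref{L:cut}(3), $T'\sim EF$ where the interval of $E$ begins at $k$. Now $B_kE\sim EA$ by (R4). If instead $k\in K(T')\setminus K(T)$, we arrange that $T'$ begins with $B_k$ and that $T$ ends with a branch $F'$ whose interval ends at $k$. Then $F'B_k\sim AF'$.
\end{proof}

The following lemma shows that a single letter $A$ suffices to erase the triangulation.

\begin{lemma}\label{L:erase}
If $E,E'$ are branches with the same interval and with $l\geq4$ letters, then $EA\sim E'A$.
\end{lemma}

\begin{proof}
For branches with the same interval, write $E\simeq E'$ if $EA\sim E'A$. If a sub-branch of $E$ is replaced by an equivalent one, the result is equivalent to $E$. Indeed, by (R1) we can move $A$ to the right end of the sub-branch and back, and this only shifts the letters in between.

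Let $V=PV_0Q$ be a branch, where $V_0$ is a sub-branch with interval $[\alpha_0,\beta_0]$. In the bracketing of $V$, replace $V_0$ by $(\ast V_0)$ or by $(V_0\ast)$, and keep the left endpoint of $V$ fixed. We call this an \emph{insertion} at $\alpha_0$ or at $\beta_0$, respectively. The new sub-branch has interval $[\alpha_0,\beta_0+5]$, so the resulting branches are
\[
E_1=P\,B_{\alpha_0+2}\,V_0[4]\,Q[5],\qquad E_2=P\,V_0[1]\,B_{\beta_0+3}\,Q[5].
\]
Put $D_k=B_kB_{k+2}$. This word has product $A^{-4}$, and $D_k\sim D_{k+2}$ by (R2). Rules (R1) and (R4) give
\begin{align*}
E_1A&\sim P\,B_{\alpha_0+2}\,V_0[4]\,A\,Q[4]\sim P\,D_{\alpha_0+2}\,V_0[4]\,Q[4]\sim D_{\alpha_0}V[4],\\
E_2A&\sim P\,A\,V_0\,B_{\beta_0+2}\,Q[4]\sim P\,V_0\,D_{\beta_0}\,Q[4]\sim D_{\beta_0}V[4].
\end{align*}
Therefore \emph{any two insertions into $V$ at points of the same parity give equivalent branches.}

Let $l=4$. After a shift, we may assume that the left endpoint is $0$. The branch $(\ast(\ast\ast))$ has interval $[0,12]$ and is the join of branches with intervals $[1,3]$ and $[4,11]$. Comparing the insertions at $0$ and $12$, and those at $1$ and $11$, gives
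\[
(\ast(\ast(\ast\ast)))\simeq((\ast(\ast\ast))\ast),\qquad ((\ast\ast)(\ast\ast))\simeq(\ast((\ast\ast)\ast)).
\]
The branch $((\ast\ast)\ast)$ is the join of branches with intervals $[1,8]$ and $[9,11]$. The same comparisons give
\[
(\ast((\ast\ast)\ast))\simeq(((\ast\ast)\ast)\ast),\qquad ((\ast(\ast\ast))\ast)\simeq((\ast\ast)(\ast\ast)).
\]
These four relations connect all five bracketings.

Let $l\geq5$, and let $\alpha$ be the left endpoint. By induction, all branches of the form $(\ast V)$ are equivalent, and so are all those of the form $(V\ast)$. The two classes coincide: the insertions into $((V'\ast)\ast)$ at $\alpha$ and at $\alpha+2$ give one branch of each form.

It remains to bring an arbitrary branch $(FF')$ into one of these forms. We induct on the length of $F'$. If $F'$ has more than one letter, delete one of them, so that $(FF')$ is an insertion into a branch $(FF'')$. Both $\alpha$ and $\alpha+1$ are insertion points of $(FF'')$, and one of them has the required parity. Thus $(FF')$ is equivalent to $(\ast(FF''))$ or to $((\ast F)F'')$. The first is of the desired form, and the second has a shorter right half.
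\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hurwitz}]
Given a closed word, use Theorem~\ref{T:normal} to choose a normal word related to it by $\sim$, with the largest possible number $r$ of letters $A$. By Lemma~\ref{L:decompose}, we may take it to be $A^rT_1\cdots T_s$. By maximality and Lemma~\ref{L:merge}, all the sets $K(T_i)$ are equal. If $s=0$, we have type (I). If $s\geq1$ and $r=0$, then each $T_i$ is a rotation of $T_1$ by Lemma~\ref{L:group}. The word is then related to $T_1^s$, which is of type (III) up to rotation and shift.

Let $r,s\geq1$. By (R3) we may replace $T_1$ by $T_1[1]$, which changes $K(T_1)$. If $s\geq2$, this contradicts maximality, by Lemma~\ref{L:merge}. So the word is $A^rT$. If $T$ has $p$ letters, the product is $A^{r-5p+6}$, whence $p=m+1$ and $r=n-m-1$.

We must show that $AT\sim AT'$ for any two polygon words of length $p$. Rotations and shifts are allowed, by Lemma~\ref{L:cut}(2) and (R3). This settles $p\leq4$, where the triangulation is unique up to rotation. For $p\geq5$, shift so that $T=B_kE$ and $T'=B_kE'$. The branches $E,E'$ have the same interval and $p-1\geq4$ letters, so $TA\sim T'A$ by Lemma~\ref{L:erase}. We have arrived at type (II).

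Finally, $n$ and $m$ are invariants, and they distinguish the words (I) and (II). They also separate (I) from (III). The group $G$ is invariant up to conjugation by powers of $A$. It contains $A$ in type (II), and does not in type (III), by Lemma~\ref{L:group}. In type (III), the same lemma shows that $G((T_\tau)^d)=G(T_\tau)$ determines $\tau$ up to rotation, and then $d=n/p$.
\end{proof}

\section{Broken Lefschetz fibrations of genus one}

\subsection{Gluings}

Let $f$ be a marked genus-$1$ BLF with system $W$. For $v\in H_1(T^2)$, let $f_v$ be obtained by regluing $R\cup X_l$ to $X_h$ by $\rho_v$. It also has system $W$. Let $L\subset H_1(T^2)$ be the subgroup generated by $c_1,\ldots,c_n$ and $2c$.

\begin{lemma}\label{L:gluing}
\begin{enumerate}
\item Every marked BLF with system $W$ is isomorphic to some $f_v$, by an isomorphism which respects the markings up to isotopy.
\item If $v-v'\in L$, then $f_v\cong f_{v'}$.
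\item The fibration $f_c$ is obtained from $f$ by regluing $X_l=D^2\times S^2$ by the nontrivial loop of rotations.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the arc $J$, the cobordism $R$ is the product of $J$ with the standard cobordism from $S^2$ to $T^2$, which is a solid torus with meridian $c$ minus a ball centered on the core. Rotation about the core is a level-preserving circle action. It translates $T^2$ along $c$ and rotates $S^2$ about an axis. Hence $\rho_c$ extends over $R$ and induces the generator of $\pi_1\Diff_0(S^2)$ on $Y^-$. This proves (3), and shows that $\rho_{2c}$ extends over $R\cup X_l$. Each $\rho_{c_i}$ extends over $X_h$ by Lemma~\ref{L:moishezon}, so (2) follows.

For (1), let $f'$ have system $W$. Take marked isomorphisms $\Phi_h\colon X_h\to X'_h$ and $\psi\colon(Y,C)\to(Y',C')$, as given by (F1) and Lemma~\ref{L:pair}. After an isotopy, $\psi$ extends over $R$ by Lemma~\ref{L:round}. After composing with $\rho_c$ if necessary, it also extends over $X_l$. By (F2), $\Phi_h^{-1}\psi$ is fiberwise isotopic to some $\rho_v$, and then (F3) gives $f_v\cong f'$.
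\end{proof}

Put $X_+=X_h\cup R$, so that $\partial X_+=Y^-\cong S^1\times S^2$. This manifold is built from $D^2\times T^2$ by attaching $2$-handles along the $c_i$ with framing $-1$ relative to the fiber, a $2$-handle along $c$ with the fiber framing, and a $3$-handle \cite{B}. Hence
\[
\pi_1(X_+)=H_1(T^2)/\langle c,c_1,\ldots,c_n\rangle .
\]
Let $\kappa(f)$ be the class in this group of a section of $Y^-$. Then $\pi_1(X)=\pi_1(X_+)/\langle\kappa(f)\rangle$. A section which avoids the braid flows to a section of $Y$, so $\kappa(f_v)=\kappa(f)+v$.

Spin structures on $D^2\times T^2$ correspond to quadratic refinements $q$ of the mod $2$ intersection form of $T^2$. By the handle description, such a structure extends over $X_+$ if and only if
\begin{equation}\label{E:spin}
q(c)=0,\qquad q(c_1)=\cdots=q(c_n)=1;
\end{equation}
compare \cite{St}. We orient $b$ so that $B_k$ is the twist about $b+kc$. If $q(c)=0$, then $q(b+kc)=q(b)+k$.

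\begin{lemma}\label{L:spin}
If $X_+$ is spin and $\kappa(f)$ vanishes in $H_1(X_+;\Z/2)$, then exactly one of $f$ and $f_c$ has a spin total space.
\end{lemma}

\begin{proof}
The restriction $H^1(X_+;\Z/2)\to H^1(Y^-;\Z/2)$ is zero, so all spin structures on $X_+$ induce the same one on $S^1\times S^2$. Exactly one of the two spin structures on $S^1\times S^2$ extends over $D^2\times S^2$, and the nontrivial loop of rotations exchanges the two. Now apply Lemma~\ref{L:gluing}(3).
\end{proof}

\subsection{Isomorphism classes}

\begin{proof}[Proof of Theorem~\ref{T:one}]
Every system is realized, by Lemma~\ref{L:pair}, and we may work with any representative of its Hurwitz class.

In type (II), the vanishing cycles include $c$ and $b$. In type (III) with $p\geq3$, some $q_i$ equals $1$, so after a rotation they include $b+kc$ and $b+(k+3)c$ for some $k$. In both cases $L=H_1(T^2)$, and Lemma~\ref{L:gluing} proves (1).

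In type (III) with $p=2$, the vanishing cycles are $b$ and $b+2c$. Thus $H_1(T^2)/L$ has order two and is generated by $c$, and every fibration is isomorphic to $f$ or $f_c$. Here $X_+$ is simply connected and \eqref{E:spin} has a solution. Lemma~\ref{L:spin} proves (2).

In type (I) we have $\pi_1(X_+)=\Z b$. So $\kappa(f)=\pm kb$ and $\pi_1(X)=\Z/k\Z$, and every $k\geq0$ occurs because $\kappa(f_v)=\kappa(f)+v$. Changing the marking by $-1$ preserves $W$ and negates $\kappa$. Hence two fibrations $f,f'$ with the same $k$ can be marked so that $\kappa(f)=\kappa(f')$. By Lemma~\ref{L:gluing}(1), $f'\cong f_v$ with $v\in\langle c\rangle$. If $n\geq1$, then $c\in L$, and so $f'\cong f$.

If $n=0$, then $f'$ is isomorphic to $f$ or $f_c$. For even $k$, Lemma~\ref{L:spin} distinguishes these two. For odd $k$, let $f^0$ be the fibration in which $R$ is the product of $S^1$ with the standard cobordism, and all gluings are products. Then $\kappa(f^0)=0$, and the two candidates are $f^0_{kb}$ and $f^0_{kb+c}$. Represent $t_c$ by a twist about a curve parallel to, and disjoint from, $c$. It extends along the flow to a level-preserving diffeomorphism of the standard cobordism, and therefore to an automorphism of $f^0$ covering the identity. This automorphism conjugates $\rho_v$ to $\rho_{t_c(v)}$, up to fiberwise isotopy. Consequently
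\[
f^0_{kb}\cong f^0_{kb+kc}\cong f^0_{kb+c},
\]
where the second isomorphism holds because $(k-1)c\in L$. This proves (3).
\end{proof}

\subsection{Fibrations on a fixed $4$-manifold}

\begin{lemma}\label{L:signature}
The total space of a genus-$1$ BLF with $n$ Lefschetz singularities and weight $m$ has Euler characteristic $n+2$ and signature $2m-n$.
\end{lemma}

\begin{proof}
The pieces $X_h$, $R$ and $X_l$ have Euler characteristics $n$, $0$ and $2$. By Novikov additivity and Lemma~\ref{L:gluing}(1), the signature $\sigma$ depends only on the Hurwitz class. Adding a letter $A$ preserves $m$ and is realized by a blow-up \cite[Section 3]{BK}, so it preserves $\sigma+n-2m$. By Theorem~\ref{T:hurwitz}, any word of weight $m$ becomes equivalent to some $A^r(AB)^{3m}$ once enough letters $A$ are added.

It therefore suffices to treat $(AB)^{3m}$, for which $n=6m$ and $\mu=(-1)^m$. Here $Y$ and $R$ can be taken to be mapping tori of maps of order at most two. Reflecting the base circle then gives orientation-reversing diffeomorphisms of both. So $\sigma(R)=0$, and two copies of $X_h$ glue to a genus-$1$ Lefschetz fibration over $S^2$ with $12m$ critical points, whose signature is $-8m$. Hence $\sigma(X)=\sigma(X_h)=-4m=2m-n$.
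\end{proof}

Hayano's classification \cite{H2} states that the total space of a genus-$1$ BLF with $n$ Lefschetz singularities is diffeomorphic to one of
\[
k\CP\,\sharp\,(n-k)\CPb\ \ (0\leq k<n),\qquad \tfrac n2(S^2\times S^2),\qquad M\,\sharp\,n\CPb .
\]
Here $M$ is one of Pao's manifolds, or the connected sum of $S^1\times S^3$ with an $S^2$-bundle over $S^2$. In either case $M$ has signature zero.

\begin{proof}[Proof of Corollary~\ref{C:count}]
By Lemma~\ref{L:signature}, the oriented manifold $X$ determines $n$ and $m$. In type (I) it also determines $k$. Finiteness now follows from Theorems~\ref{T:hurwitz} and~\ref{T:one}.

Let the weight be $m\geq1$, and put $\ell=n-m$. The signature is greater than $-n$, so by Hayano's theorem $X$ is $m\CP\,\sharp\,\ell\CPb$ if it is not spin, and $m(S^2\times S^2)$ if it is spin. Conversely, by Lemma~\ref{L:signature}, a fibration on $m\CP\,\sharp\,\ell\CPb$ has weight $m$ and $n=m+\ell$, and one on $m(S^2\times S^2)$ has weight $m$ and $n=2m$.

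The equations \eqref{E:spin} have no solution in type (II), where $c$ is among the $c_i$. They have none in type (III) with $p\geq3$ either, since $q(b+kc)\neq q(b+(k+3)c)$. By Theorem~\ref{T:one}, each system of positive weight therefore has exactly one nonspin realization. The only spin fibration of weight $m$ is the one of type (III) with $p=2$ and $d=m$.

It remains to count the systems of weight $m$ with $n=m+\ell$. There is one of type (II) if $\ell\geq2$, and none if $\ell=1$. Those of type (III) have $d=\ell$ and $p=m/\ell+1$, so there are $t(m/\ell+1)$ of them.
\end{proof}

\end{document}
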